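\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\tr}{{\rm tr}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Multivalued harmonic forms of linear growth on $\bR^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Harmonic $1$-forms and spinors defined only up to sign arise as limits of divergent sequences in gauge theory \cite{T}, and such $1$-forms also describe branched deformations of special Lagrangian submanifolds \cite{He}. They take values in a flat real line bundle over the complement of a closed set, the branch set, which is one of the unknowns. When this set comes from a compactness argument it need not be a submanifold, and there is no reason for the $1$-form to be exact. Here we study solutions on $\bR^{n}$ with compact branch set and linear growth. These are the models for a branch set shrinking to a point, as in \cite{Y2}.

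The known examples are the derivatives of multivalued harmonic functions found by Yan \cite{Y} for all $n\geq 3$, and obtained for $n=3$ by Donaldson \cite{D} using twistor theory. They are branched along ellipsoids and are asymptotic to quadratic forms. Donaldson asked whether there are other solutions with these asymptotics. Li, Mashayekhi and Zhang \cite{LMZ} showed that there are none among multivalued {\it functions} whose branch set is a {\it smooth} compact submanifold and whose asymptotic quadratic form is {\it nondegenerate}. They view the graph of the derivative as an embedded exact Lagrangian, and adapt the Floer theory by which Imagi, Joyce and Oliveira dos Santos \cite{IJO} characterised Lawlor necks. We will remove all three hypotheses, by an elementary argument, and then extend the classification to spinors and to energy minimising two-valued functions.

Fix $n\geq 3$. Let $\Gamma\subset\bR^{n}$ be any compact set with connected complement, and let $L$ be a non-trivial flat real line bundle over $\bR^{n}\setminus\Gamma$ with holonomy in $\{\pm1\}$. We call a harmonic section $\sigma$ of $\bR^{m}\otimes L$ {\it admissible} if $|\sigma|=o(|x|^{2})$ at infinity and at least one of the following holds:
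\begin{enumerate}
\item[(a)] $\Gamma$ has zero Newtonian capacity and $|\sigma|$ is bounded near $\Gamma$;
\item[(b)] $|\sigma|$ tends to zero at $\Gamma$.
\end{enumerate}
We regard $1$-forms as sections of $\bR^{n}\otimes L$. A compact set of finite $(n-2)$-dimensional measure has zero capacity, so (a) covers the settings of \cite{D} and \cite{LMZ}. Condition (b) is part of the definition in \cite{T}, and it puts no restriction on the size of $\Gamma$. Connectedness of the complement is no loss: it is automatic in case (a), and in case (b) the maximum principle makes $\sigma$ vanish on any bounded component.

For positive numbers $h=(h_{1},\dots,h_{n-1})$ let $E_{h}$ be the ellipsoid $\sum_{i<n}x_{i}^{2}/h_{i}^{2}=1$ in the hyperplane $x_{n}=0$, and put $P(t)=\prod_{i<n}\sqrt{t^{2}+h_{i}^{2}}$. Outside the flat region bounded by $E_{h}$, define $s>0$ by $\sum_{i<n}x_{i}^{2}/(s^{2}+h_{i}^{2})+x_{n}^{2}/s^{2}=1$ and set
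\begin{equation}\label{phi}
2\phi_{h}=\sum_{i<n}(x_{i}^{2}-x_{n}^{2})\int_{0}^{s}\frac{dt}{(t^{2}+h_{i}^{2})P(t)}-\frac{x_{n}^{2}}{sP(s)}-\int_{0}^{s}\frac{dt}{P(t)}.
\end{equation}
This continues to a harmonic section of the flat line bundle $L_{h}$ with holonomy $-1$ around $E_{h}$. Up to a constant factor it is Yan's function.

\begin{thm}
Let $\alpha$ be a non-zero admissible $L$-valued $1$-form with $d\alpha=d^{*}\alpha=0$. Then, after a Euclidean motion, there are $h$ and $c>0$ such that $E_{h}\subset\Gamma$, the bundle $L$ is the restriction of $L_{h}$, and
$$\alpha=c\,d\phi_{h}.$$
Thus any points of $\Gamma\setminus E_{h}$ are removable. In case (b) we have $\Gamma=E_{h}$.
\end{thm}

\begin{thm}
Let $\sigma$ be a non-zero admissible section of $\bR^{m}\otimes L$. Suppose that either
\begin{enumerate}
\item $\bR^{m}$ is the space of spinors and $\sigma$ satisfies the Dirac equation; or
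\item $\{\sigma,-\sigma\}$ minimises the Dirichlet energy on every ball among two-valued functions, in the sense of Almgren \cite{DS}.
\end{enumerate}
Then, after a Euclidean motion, $\sigma=c\,\iota(d\phi_{h})$ for some $h$, some $c>0$ and some linear isometric embedding $\iota:\bR^{n}\rightarrow\bR^{m}$. In the first case $\iota$ is Clifford multiplication on a constant spinor.
\end{thm}

{\bf Remark.} \ To prove Theorem 1 we construct, from the model with the same asymptotics $Ax$ as $\alpha$, a function $\Phi$ such that $\Phi(\nabla f)$ is subharmonic for every harmonic function $f$. We then show that $\Phi(Ax+\alpha)+\Phi(Ax-\alpha)$ must be harmonic, and this determines $\alpha$. The prototype for $\Phi$ is the theorem of Stein and Weiss \cite{SW} that $|\nabla f|^{(n-2)/(n-1)}$ is subharmonic. The corresponding nonlinear problem, for stationary integral cycles asymptotic to a pair of planes, is studied by Lee \cite{Lee} and by Li and Wang \cite{LW}. Section 4 of \cite{LW} presents a Lawlor neck as a global gradient graph, and our $\Phi$ is the linear counterpart of that potential. We do not use the results of these papers. For the thin obstacle problem, where a comparison principle is available, the analogous classification is due to Eberle and Yu \cite{EY}.

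\section{Background}

We begin by justifying integration by parts. Write $B_{R}$ and $S_{R}$ for the ball and sphere of radius $R$ about the origin. Integrals involving $\sigma$ are taken over the complement of $\Gamma$.

\begin{lem}\label{parts}
If $\sigma$ is admissible then $|\nabla\sigma|$ is square integrable on bounded sets. Let $V$ be a smooth vector field on $\bR^{n}\setminus\Gamma$ such that, near $\Gamma$, ${\rm div}\,V$ is integrable and $|V|\leq C|\sigma|(1+|\nabla\sigma|)$. Then for large $R$ the integral of ${\rm div}\,V$ over $B_{R}\setminus\Gamma$ equals the flux of $V$ through $S_{R}$.
\end{lem}

We prove the first statement and find Lipschitz functions $0\leq\chi_{k}\leq1$ which vanish near $\Gamma$, equal $1$ outside a fixed ball, tend to $1$ almost everywhere off $\Gamma$, and satisfy $\int|\sigma|^{2}|\nabla\chi_{k}|^{2}\rightarrow0$. The second statement then follows from the divergence theorem for $\chi_{k}V$ and the Cauchy--Schwarz inequality.

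Let $\eta$ be smooth with compact support in $\bR^{n}$. In case (a) the definition of capacity gives $\chi_{k}$ with $\int|\nabla\chi_{k}|^{2}\rightarrow0$. Testing the Laplace equation against $(\eta\chi_{k})^{2}\sigma$ gives
$$\int(\eta\chi_{k})^{2}|\nabla\sigma|^{2}\leq4\int|\sigma|^{2}|\nabla(\eta\chi_{k})|^{2},$$
and the right hand side is bounded. In case (b) test against $\eta^{2}f\sigma$, where $f=(1-\epsilon/|\sigma|)_{+}$. The term involving $\nabla f$ has a favourable sign, so $\int\eta^{2}f|\nabla\sigma|^{2}\leq4\int|\sigma|^{2}|\nabla\eta|^{2}$, and we let $\epsilon\rightarrow0$. Now let $d$ be the distance to $\Gamma$ and take $\chi_{k}=\min\{1,(k|\sigma|+kd-1)_{+}\}$. Then $|\sigma||\nabla\chi_{k}|$ is at most $2(1+|\nabla\sigma|)$ and is supported where $0<d\leq2/k$, so it tends to zero in $L^{2}$. This proves the Lemma.

\medskip

The exterior of a large ball is simply connected, so we can trivialise $L$ there and expand in spherical harmonics:
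\begin{equation}\label{exp}
\sigma=Ax+b+q|x|^{2-n}+Dx\,|x|^{-n}+O(|x|^{-n}).
\end{equation}
Here $A,D$ are $m\times n$ matrices and $b,q\in\bR^{m}$, and the expansion can be differentiated. We call $A$ the {\it linear part} of $\sigma$. Let $\sigma_{R}$ be the ordinary harmonic function on $B_{R}$ which agrees with $\sigma$ on $S_{R}$, and define the excess energy
$$\cE(\sigma)=\lim_{R\rightarrow\infty}\int_{B_{R}}|\nabla\sigma|^{2}-\int_{B_{R}}|\nabla\sigma_{R}|^{2}.$$
To compute this, write $\sigma=Ax+b+\sum_{j\geq0}T_{j}$ with $T_{j}$ homogeneous of degree $2-n-j$, so that $\sigma_{R}=Ax+b+\sum(|x|/R)^{2j+n-2}T_{j}$. By Lemma \ref{parts} the difference of the energies is
$$\int_{S_{R}}\sigma\cdot\partial_{r}(\sigma-\sigma_{R})=-\sum_{j}\frac{2j+n-2}{R}\int_{S_{R}}\sigma\cdot T_{j}.$$
Hence the limit exists and, writing $\omega$ for the area of the unit sphere,
\begin{equation}\label{E}
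\cE(\sigma)=-\omega\left(\tr(A^{T}D)+(n-2)\,b\cdot q\right).
\end{equation}
The same formula for $\sigma_{R}$ gives $\int_{B_{R}}|\nabla\sigma_{R}-A|^{2}=O(R^{-n})$. Note that $\cE(\sigma)$ is the sum of the excess energies of the components of $\sigma$.

Consider an operator $\cD=\sum e_{i}\partial_{i}$, where the $e_{i}$ are constant matrices with $e_{i}^{T}e_{j}+e_{j}^{T}e_{i}=2\delta_{ij}$. The examples we need are the gradient on functions, $d+d^{*}$ on $1$-forms, and the Dirac operator. The next Lemma is a form of the Weitzenb\"ock identity; compare \cite{LPZ}.

\begin{lem}\label{weit}
If $\sigma$ is admissible and $\cD(Ax)=0$ then $\cE(\sigma)=\int|\cD\sigma|^{2}$.
\end{lem}

For $i\neq j$ we have $e_{i}^{T}e_{j}=-e_{j}^{T}e_{i}$, so
$$|\cD\sigma|^{2}-|\nabla\sigma|^{2}=\sum_{i\neq j}\partial_{i}\langle\sigma,e_{i}^{T}e_{j}\partial_{j}\sigma\rangle .$$
The resulting flux through $S_{R}$ involves only the tangential derivatives $x_{i}\partial_{j}-x_{j}\partial_{i}$, so it is the same for $\sigma$ and $\sigma_{R}$. By Lemma \ref{parts}, $\cE(\sigma)$ is therefore the limit of $\int_{B_{R}}|\cD\sigma|^{2}-\int_{B_{R}}|\cD\sigma_{R}|^{2}$. The last integral is $O(R^{-n})$ because $\cD(Ax)=0$. This proves the Lemma.

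\medskip

Next we recall the model solutions, in a parametrisation like that of \cite{Y}, \cite{LMZ}, with the short calculations that we need. For $s\in\bR$ and $i<n$ put
$$r_{i}=\sqrt{s^{2}+h_{i}^{2}},\qquad g_{i}=\int_{-\infty}^{s}\frac{dt}{r_{i}(t)^{2}P(t)},\qquad\rho_{i}=r_{i}g_{i}.$$
Put also $g=\sum_{i<n}g_{i}$, $r_{n}=s$ and $\rho_{n}=-1/P-sg$. Since $(1/P)'=-sg'$ we have
\begin{equation}\label{ode}
\rho_{n}'=-g,\qquad r_{i}\rho_{i}'-r_{i}'\rho_{i}=\frac{1}{P}\quad(1\leq i\leq n),\qquad\sum_{i=1}^{n}\frac{\rho_{i}}{r_{i}}=-\frac{1}{sP}.
\end{equation}
On $M=\bR\times S^{n-1}$, with points $(s,w)$, define maps $x,y:M\rightarrow\bR^{n}$ by
$$x_{i}=r_{i}(s)w_{i},\qquad y_{i}=\rho_{i}(s)w_{i}.$$
The map $x$ is a double cover branched along $E_{h}$. The covering involution changes the signs of $s$ and $w_{n}$, and $x$ is a local diffeomorphism away from the codimension two submanifold $\Sigma=\{s=w_{n}=0\}$. From (\ref{ode}),
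\begin{equation}\label{liou}
x\cdot dy-y\cdot dx=ds/P .
\end{equation}
Regard $y$ locally as a function of $x$. By (\ref{liou}) the form $y\cdot dx$ is closed, so $\partial y/\partial x$ is symmetric. It is also trace-free. Indeed, where $s\neq0$ we have $y_{i}=(\rho_{i}/r_{i})x_{i}$ and $(\rho_{i}/r_{i})'=1/(Pr_{i}^{2})$, while differentiating $\sum x_{i}^{2}/r_{i}^{2}=1$ gives $\sum_{i}x_{i}r_{i}^{-2}\partial_{i}s=1/s$. So the trace is $\sum\rho_{i}/r_{i}+1/(sP)=0$.

Let $A_{h}$ be the diagonal matrix with entries $a_{i}(h)=g_{i}(0)$ for $i<n$ and $a_{n}(h)=-g(0)$, and put $\alpha_{h}=y-A_{h}x$. Its components are
$$x_{i}\,(g_{i}(s)-g_{i}(0))\quad(i<n),\qquad-w_{n}/P(s)-x_{n}\,(g(s)-g(0)).$$
These are odd under the involution and vanish on $\Sigma$. Thus $\alpha_{h}$ is a closed and coclosed $L_{h}$-valued $1$-form which tends to zero at $E_{h}$. By (\ref{liou}) it is the derivative of $\frac12(x\cdot\alpha_{h}-\int_{0}^{s}dt/P)$, which is the function $\phi_{h}$ of (\ref{phi}). On the sheet $s>0$ we have $s^{2}=|x|^{2}+O(1)$, and so
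\begin{equation}\label{model}
\alpha_{h}=A_{h}x-\frac{x}{n|x|^{n}}+O(|x|^{-n-1}),\qquad2\phi_{h}=x\cdot A_{h}x-\kappa+O(|x|^{2-n}),
\end{equation}
where $\kappa=\kappa(h)=\int_{0}^{\infty}dt/P$.

\begin{lem}[Yan \cite{Y}, Zhou \cite{Z}]\label{match}
Given positive numbers $a_{1},\dots,a_{n-1}$ there is a unique $h$ with $a_{i}(h)=a_{i}$ for all $i<n$.
\end{lem}

Following Zhou, regard $\kappa$ as a function of $p_{i}=h_{i}^{2}$. It is positive and strictly convex, with $\partial\kappa/\partial p_{i}=-a_{i}(h)/2$. It tends to infinity if some $p_{i}$ tends to zero while the others stay bounded. So $2\kappa+\sum a_{i}p_{i}$ has exactly one critical point in the positive orthant.

\section{Proof of Theorem 1}

Outside a large ball $\alpha$ is the derivative of a harmonic function, so (\ref{exp}) takes the form
\begin{equation}\label{alpha}
\alpha=Ax+b-\gamma\,x|x|^{-n}+O(|x|^{-n}),
\end{equation}
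with $A$ symmetric and trace-free and $\gamma\in\bR$. Our first task is to see that these data are those of a model.

\begin{prop}\label{sign}
The matrix $\gamma A$ has $n-1$ positive eigenvalues and one negative eigenvalue.
\end{prop}

Rotate so that $A$ is diagonal, with entries $a_{i}$. By (\ref{E}) the components of $\alpha$ have $\cE(\alpha_{i})=\omega\gamma a_{i}$.

Suppose that some $a_{i}$ is zero. Lemma \ref{weit}, for the gradient, gives $\nabla\alpha_{i}=0$, and so $\alpha_{i}=0$ since $L$ is non-trivial. As $\alpha$ is closed, $\partial_{i}\alpha=0$. The decaying part of (\ref{alpha}) is then constant on half-lines parallel to the $x_{i}$-axis, so it vanishes. Thus a non-zero component $\alpha_{j}$ agrees with a polynomial $p$ near infinity. By analytic continuation $\alpha_{j}^{2}=p^{2}$ on $\bR^{n}\setminus\Gamma$, and $\alpha_{j}/p$ extends to a parallel unit section of $L$. This is a contradiction. We have shown that {\it every non-zero admissible closed and coclosed form has invertible linear part}.

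Now for $i\neq j$ consider the non-zero admissible form
$$\beta=a_{i}^{-1}\alpha_{i}\,dx_{i}-a_{j}^{-1}\alpha_{j}\,dx_{j}.$$
Its linear part $x_{i}dx_{i}-x_{j}dx_{j}$ is closed and coclosed, so Lemma \ref{weit} gives
$$\omega\gamma\,(a_{i}^{-1}+a_{j}^{-1})=\int|d\beta|^{2}+|d^{*}\beta|^{2}.$$
The linear part has rank $2<n$, so by the previous paragraph the integral is not zero. Hence $\gamma\neq0$ and at most one of the numbers $\gamma a_{i}$ is negative. Their sum is zero, so exactly one is. This proves the Proposition.

\medskip

Multiplying $\alpha$ by a constant and applying a Euclidean motion, we can suppose that $\gamma=1/n$, that $b=0$, and that $A$ is diagonal with the negative entry last. By Lemma \ref{match}, $A=A_{h}$ for some $h$, which we now fix. From (\ref{model}) and (\ref{alpha}),
\begin{equation}\label{close}
\alpha-\alpha_{h}=O(|x|^{-n}).
\end{equation}

Let $\cC$ be the set of symmetric matrices $H$ such that $\tr(HN^{2})\geq0$ for all trace-free symmetric $N$. It is a closed convex cone. Its relevance is that if $f$ is harmonic and $\Phi$ is smooth then
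\begin{equation}\label{chain}
\Delta\left(\Phi(\nabla f)\right)=\tr(HN^{2}),\qquad H=(\nabla^{2}\Phi)(\nabla f),\quad N=\nabla^{2}f .
\end{equation}

\begin{lem}\label{alg}
Suppose that $H$ has $n-1$ positive eigenvalues and one negative eigenvalue, and that $\tr H^{-1}=0$. Then $H\in\cC$, and a trace-free symmetric $N$ has $\tr(HN^{2})=0$ only if it is a multiple of $H^{-1}$.
\end{lem}

Take $H$ diagonal, with entries $H_{1},\dots,H_{n-1}>0>H_{n}$. Then
$$\tr(HN^{2})=\sum_{i}H_{i}N_{ii}^{2}+\sum_{i<j}(H_{i}+H_{j})N_{ij}^{2}.$$
We have $1/|H_{n}|=\sum_{i<n}1/H_{i}$, a sum of at least two positive terms, so all the coefficients $H_{i}+H_{j}$ are positive. By the Cauchy--Schwarz inequality
$$N_{nn}^{2}=\Big(\sum_{i<n}N_{ii}\Big)^{2}\leq\frac{1}{|H_{n}|}\sum_{i<n}H_{i}N_{ii}^{2},$$
with equality only if $N_{ii}$ is proportional to $1/H_{i}$. The Lemma follows.

\medskip

The function $\Phi$ we use is a Legendre transform of the model.

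\begin{lem}\label{Phi}
The map $y:M\rightarrow\bR^{n}\setminus\{0\}$ is a diffeomorphism. There is a continuous function $\Phi$ on $\bR^{n}$, smooth away from $0$, with the following properties.
\begin{enumerate}
\item $\nabla\Phi(y)=x$ at each point of $M$.
\item $\Phi(Ax+\alpha_{h})+\Phi(Ax-\alpha_{h})=x\cdot Ax+\kappa$.
\item As $y\rightarrow\infty$ we have $\nabla\Phi=O(|y|)$ and $\nabla^{2}\Phi\rightarrow(2A)^{-1}$. As $y\rightarrow0$ we have $\nabla\Phi=O(|y|^{-1/(n-1)})$ and $\nabla^{2}\Phi=O(|y|^{-n/(n-1)})$.
\item $\nabla^{2}\Phi(y)\in\cC$ for all $y\neq0$, and it satisfies the hypotheses of Lemma \ref{alg} when $y\notin y(\Sigma)$.
\end{enumerate}
\end{lem}

Each $|\rho_{i}|$ tends to $0$ as $s\rightarrow-\infty$ and to $\infty$ as $s\rightarrow+\infty$. Since $\rho_{n}'=-g$, both $\rho_{n}$ and $\rho_{n}'$ are negative. For $i<n$ we have $\rho_{i}>0$ and $r_{i}\rho_{i}'=1/P+sg_{i}$. This is clearly positive for $s\geq0$, and for $s<0$ it is at least $1/P+sg=-\rho_{n}>0$. So for any $y\neq0$ the function $\sum y_{i}^{2}/\rho_{i}(s)^{2}$ decreases from $\infty$ to $0$ with negative derivative, and takes the value $1$ exactly once. This gives the first statement.

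We can therefore define $\Phi(0)=0$ and
$$\Phi(y)=\frac12\,x\cdot y+\frac12\int_{-\infty}^{s}\frac{dt}{P(t)}.$$
By (\ref{liou}), $d\Phi=x\cdot dy$, which is item 1. At the two points of $M$ over $x$ the values of $y$ are $Ax\pm\alpha_{h}$ and the values of $s$ are opposite, which gives item 2. By (\ref{model}),
$$y=2Ax+O(|x|^{1-n})\ \ \ (s\rightarrow+\infty),\qquad y=\frac{x}{n|x|^{n}}+O(|x|^{-n-1})\ \ \ (s\rightarrow-\infty),$$
and these expansions can be differentiated. The derivative of $x|x|^{-n}$ has eigenvalues $|x|^{-n}$ and $(1-n)|x|^{-n}$. Since $\nabla^{2}\Phi=\partial x/\partial y$ we get item 3, and also the continuity of $\Phi$ at $0$.

On $M\setminus\Sigma$ the matrix $\nabla^{2}\Phi$ is invertible, and its inverse $\partial y/\partial x$ is trace-free. As $M\setminus\Sigma$ is connected the signature is constant, and by item 3 it is that of $A$. So Lemma \ref{alg} applies there. Item 4 follows because $\cC$ is closed.

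\medskip

We return to the unknown form $\alpha$, extended by zero on $\Gamma$. The function
$$G=\Phi(Ax+\alpha)+\Phi(Ax-\alpha)$$
does not depend on the choice of sign, so it is a well-defined, locally bounded function on $\bR^{n}$.

\begin{prop}\label{sub}
$\Delta G\geq0$ on $\bR^{n}$, in the sense of distributions.
\end{prop}

By item 3 of Lemma \ref{Phi}, $\nabla^{2}\Phi$ is locally integrable and the distributional Hessian of $\Phi$ has no additional term at the origin. Since $\cC$ is a closed convex cone, the mollifications of $\Phi$ have Hessian in $\cC$ everywhere. They converge to $\Phi$ locally uniformly, so it suffices to prove the Proposition with $\Phi$ replaced by one of them.

Then (\ref{chain}) shows that $\Delta G\geq0$ on $\bR^{n}\setminus\Gamma$, and that $G_{0}=2\Phi(Ax)$ has $\Delta G_{0}\geq0$ everywhere. Put $U=G-G_{0}$. This is a smooth function of $(x,\alpha)$ which is even in $\alpha$ and vanishes when $\alpha=0$. So near $\Gamma$
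$$|U|\leq C|\alpha|^{2},\qquad|\nabla U|\leq C|\alpha|(1+|\nabla\alpha|),\qquad|\Delta U|\leq C(1+|\nabla\alpha|^{2}).$$
For a test function $\eta\geq0$ we can therefore apply Lemma \ref{parts} to $U\nabla\eta-\eta\nabla U$. Adding the identity $\int G_{0}\Delta\eta=\int\eta\Delta G_{0}$ we obtain
$$\int_{\bR^{n}}G\,\Delta\eta=\int_{\bR^{n}\setminus\Gamma}\eta\,\Delta G+\int_{\Gamma}\eta\,\Delta G_{0}\geq0,$$
as required.

\medskip

We can now finish the proof. Put $W=G-x\cdot Ax-\kappa$. Since $A$ is trace-free, $\Delta W$ is a non-negative measure. By item 2 of Lemma \ref{Phi}, for large $x$,
$$W=\big[\Phi(Ax+\alpha)-\Phi(Ax+\alpha_{h})\big]+\big[\Phi(Ax-\alpha)-\Phi(Ax-\alpha_{h})\big].$$
On the segment joining the two arguments in the first bracket, $|y|$ is comparable to $|x|$. On that for the second it is comparable to $|x|^{1-n}$. In both cases item 3 gives $|\nabla\Phi|=O(|x|)$, so by (\ref{close})
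$$W=O(|x|^{1-n}).$$
Take a test function $\eta\geq0$ equal to $1$ near the origin. Then
$$\int\eta(x/R)\,\Delta W=R^{-2}\int W\,(\Delta\eta)(x/R)=O(R^{-1}).$$
Letting $R\rightarrow\infty$ we conclude that $\Delta W=0$.

Outside a large ball both terms of $G$ are smooth and subharmonic, so each is harmonic there. Apply (\ref{chain}) and Lemma \ref{alg} to the first term, with $N=A+\nabla\alpha$ and $H=(\nabla^{2}\Phi)(Ax+\alpha)$. We find that $HN$ is a multiple $\mu(x)$ of the identity. But $HN$ is the derivative of the map
$$X(x)=\nabla\Phi(Ax+\alpha(x)).$$
Thus $\partial_{j}X_{i}=\mu\delta_{ij}$. Choosing $i\neq j$ gives $\partial_{j}\mu=\partial_{i}\partial_{j}X_{i}=0$, so $X$ is affine. On the other hand $\nabla\Phi(Ax+\alpha_{h})=x$, and $\nabla^{2}\Phi$ is bounded at infinity, so (\ref{close}) gives $X(x)-x\rightarrow0$. Hence $X(x)=x$. Large values of $y$ correspond to the sheet $s>0$, on which $\nabla\Phi=x$ is injective. We deduce that $\alpha=\alpha_{h}$ outside a large ball.

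By analytic continuation $\alpha\otimes\alpha=\alpha_{h}\otimes\alpha_{h}$ on the connected set $\bR^{n}\setminus(\Gamma\cup E_{h})$. The form $\alpha_{h}$ has no zeros off $E_{h}$, because $y$ is injective. So on this set there is an isomorphism of flat bundles $L\cong L_{h}$ taking $\alpha$ to $\alpha_{h}$. Since $L_{h}$ does not extend over any point of $E_{h}$, we have $E_{h}\subset\Gamma$. In case (b), $\alpha_{h}$ vanishes on the boundary of $\Gamma$, so this boundary lies in $E_{h}$. As $E_{h}$ does not separate $\bR^{n}$, it follows that $\Gamma=E_{h}$. This completes the proof of Theorem 1.

\section{Further discussion and results}

\subsection{Existence and uniqueness}

For functions, Theorem 1 answers Donaldson's question with no regularity assumption on the branch set.

\begin{prop}
Let $F$ be a harmonic polynomial of degree at most $2$. There are $\Gamma$, $L$ and a non-zero harmonic section $\phi$ of $L$, with $d\phi$ admissible and $\phi-F\rightarrow0$ at infinity, if and only if one of $\pm F$ has Hessian of signature $(n-1,1)$ and negative critical value. The section is then unique, apart from removable points of $\Gamma$.
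\end{prop}

A parallel section of $L$ is zero, so Theorem 1 gives $\phi=c\phi_{h}$ after a Euclidean motion. The condition on $F$ is then necessary by (\ref{model}). Conversely, take coordinates in which $\pm2F=x\cdot Ax-k$, with $k>0$ and $A$ diagonal with the negative entry last. We have to solve $cA_{h}=A$ and $c\kappa(h)=k$. By Lemma \ref{match} the first equation has exactly one solution $h$ for each $c>0$. Now $A_{th}=t^{-n}A_{h}$ and $\kappa(th)=t^{2-n}\kappa(h)$, so along this family $c\kappa$ is proportional to $t^{2}$ and equals $k$ exactly once. Equal eigenvalues of $A$ give equal $h_{i}$, so the solution does not depend on the choice of axes.

\subsection{An energy inequality and the proof of Theorem 2}

We now drop the first order equations. Let $\sigma$ be any admissible section of $\bR^{m}\otimes L$, with linear part $A$, and let $\lambda_{1}\leq\dots\leq\lambda_{n}$ be the square roots of the eigenvalues of $A^{T}A$. The condition
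\begin{equation}\label{angle}
\lambda_{n}\leq\lambda_{1}+\dots+\lambda_{n-1}
\end{equation}
is the linear version of the angle criterion of Nance \cite{N} and Lawlor \cite{Law}. The next result resembles the bounds on polarisation tensors whose equality case characterises ellipsoids \cite{KM}.

\begin{prop}\label{ineq}
If $\sigma\neq0$ and (\ref{angle}) holds then $\cE(\sigma)\geq0$. Equality holds if and only if, after a Euclidean motion, $\sigma=c\,\iota(d\phi_{h})$ as in Theorem 2. Conversely, any matrix $A$ violating (\ref{angle}) is the linear part of an admissible section $\sigma'$, branched along an ellipsoid, with $\sigma'=Ax+O(|x|^{1-n})$ and $\cE(\sigma')<0$.
\end{prop}

Adding zero components, we may suppose that $m\geq n$. Choose orthonormal bases so that the component $\sigma_{i}$ has linear part $\lambda_{i}x_{i}$ for $i\leq n$ and zero for $i>n$. By (\ref{angle}) the $\lambda_{i}$ are the sides of a closed plane polygon, so there are unit complex numbers $\zeta_{i}$ with $\sum\zeta_{i}\lambda_{i}=0$ and $\zeta_{1}=1$. Put $\beta=\sum_{i\leq n}\zeta_{i}\sigma_{i}\,dx_{i}$. The linear parts of ${\rm Re}\,\beta$ and ${\rm Im}\,\beta$ are diagonal and trace-free, so Lemma \ref{weit} gives
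$$\cE(\sigma)=\cE({\rm Re}\,\beta)+\cE({\rm Im}\,\beta)+\sum_{i>n}\cE(\sigma_{i})=\int|d\beta|^{2}+|d^{*}\beta|^{2}+\sum_{i>n}|\nabla\sigma_{i}|^{2}\geq0 .$$
Suppose that equality holds. Then $\sigma_{i}=0$ for $i>n$, and $\beta$ is closed and coclosed. The first component of ${\rm Im}\,\beta$ vanishes, so ${\rm Im}\,\beta=0$ by Proposition \ref{sign}. Hence $\beta=\sum\pm\sigma_{i}dx_{i}$, and Theorem 1 shows that $\sigma$ has the stated form. Sections of that form have $\cE=0$, by Lemma \ref{weit}.

If (\ref{angle}) fails, put $\Lambda=\sum_{i<n}\lambda_{i}<\lambda_{n}$. Choose $h$ with $a_{i}(h)=\lambda_{i}+\epsilon$ for $i<n$, and let $\sigma'_{i}=(\lambda_{i}/a_{i}(h))\,(\alpha_{h})_{i}$ for $i\leq n$. By (\ref{E}) and (\ref{model}),
$$\cE(\sigma')=\frac{\omega}{n}\sum_{i=1}^{n}\frac{\lambda_{i}^{2}}{a_{i}(h)}\leq\frac{\omega}{n}\left(\Lambda-\frac{\lambda_{n}^{2}}{\Lambda+(n-1)\epsilon}\right),$$
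which is negative for small $\epsilon>0$. This proves the Proposition.

\medskip

To deduce Theorem 2 we check, in each case, that (\ref{angle}) holds and that $\cE(\sigma)\leq0$.

Suppose that $\sigma$ satisfies the Dirac equation. Then so does each homogeneous term of (\ref{exp}), and Lemma \ref{weit} gives $\cE(\sigma)=0$. In coordinates diagonalising $A^{T}A$, the equation $\cD(Ax)=0$ says that $n$ vectors of lengths $\lambda_{1},\dots,\lambda_{n}$ have sum zero, which gives (\ref{angle}). So $\sigma=c\,\iota(d\phi_{h})$. The term of degree $1-n$ is a non-zero multiple of $\iota(x)|x|^{-n}$, and the Dirac equation for this term says that the Clifford product $v\cdot\iota(v)$ is the same for all unit vectors $v$. Hence $\iota(v)=v\cdot\psi$ for a constant spinor $\psi$.

Suppose that $\{\sigma,-\sigma\}$ is minimising. Comparison with $\{\sigma_{R},-\sigma_{R}\}$ gives $\cE(\sigma)\leq0$. As $t\rightarrow\infty$ the rescalings $\pm t^{-1}\sigma(tx)$ converge locally uniformly to $\pm Ax$, with locally bounded energy. Such a limit of minimisers is minimising \cite[Proposition 3.20]{DS}. If (\ref{angle}) fails, take $\sigma'$ as in Proposition \ref{ineq} and write $\sigma'=Ax+T$ near infinity. Let $\sigma''=\sigma'-\chi(x/R)\,T$, where $\chi$ is a fixed smooth function which vanishes on $B_{1/2}$ and equals $1$ near $S_{1}$. Then $\sigma''=Ax$ on $S_{R}$. Integrating by parts and using $T=O(|x|^{1-n})$,
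$$\int_{B_{R}}|\nabla\sigma''|^{2}=\int_{S_{R}}(Ax-T)\cdot\partial_{r}(Ax+T)+O(R^{-n})=\int_{B_{R}}|A|^{2}+\cE(\sigma')+o(1).$$
For large $R$ this contradicts the minimality of $\pm Ax$. So (\ref{angle}) holds, and the proof of Theorem 2 is complete.

\subsection{The remaining hypotheses}

The growth condition in Theorem 1 cannot be relaxed to $|\alpha|=O(|x|^{2})$. Take all $h_{i}=1$, write $\phi=\phi_{h}$, and set
$$u=(|x|^{2}-1)\,\partial_{n}\phi-2x_{n}\,x\cdot\nabla\phi-(n-2)\,x_{n}\phi .$$
Direct calculation shows that $u$ is a harmonic section of $L_{h}$, and by (\ref{model}) its leading term is a non-zero cubic. The coefficients of the derivatives of $\phi$ vanish on $E_{h}$, so interior estimates for $\nabla^{2}\phi$ show that $du$ is bounded near $E_{h}$. The restriction $n\geq3$ is also needed: in the plane the form ${\rm Re}\,(\sqrt{z^{2}-a}\,dz)$ is not exact unless $a$ is real.

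Finally, compactness of $\Gamma$ cannot be dropped. There are products of lower dimensional solutions with a line, and there is Zhou's solution on $\bR^{3}$ branched along a parabola \cite{Z}, whose leading term at infinity is a degenerate quadratic form. Our argument depends on the expansion (\ref{exp}), and it leaves open the classification of solutions of linear growth with unbounded branch set.

\end{document}
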